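\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zn}{\mathbb{Z}_2^n}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Dom}{\mathcal{U}^{p|\underline{q}}}
\newcommand{\Man}{\mathbb{Z}_2^n\mathtt{Man}}
\newcommand{\Fun}{\mathtt{C}}
\newcommand{\rd}{\mathrm{d}}

\title{A Short Proof of the Schwarz--Voronov Embedding Theorem\\ for $\Zn$-Manifolds}
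\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $\Zn$-manifold has a Fr\'echet manifold of $\La$-points for every $\Zn$-Grassmann algebra~$\La$. Bruce, Ibarguengoytia and Poncin proved that this construction is fully faithful and that it identifies $\Zn$-manifolds with locally trivial functors. We give a short, self-contained proof of both statements. It rests on showing that a natural function of $\La$-points with $\La_0$-linear derivative is a section of the structure sheaf. The section is read off at the tautological points over a single Grassmann algebra, and an induction involving only the first derivative shows that it reproduces the function everywhere. No invariant theory, no expansion of natural transformations and no gluing of charts is required.
\end{abstract}

\section{Introduction}

The coordinates of a $\Zn$-manifold have degrees in $\Zn$, and two of them commute or anticommute according to the scalar product of their degrees~\cite{CGP}. The case $n=1$ is that of supermanifolds. For $n\ge 2$ a coordinate of non-zero degree may fail to be nilpotent, so that functions are formal power series in such coordinates.

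Schwarz and Voronov \cite{Schwarz,Voronov} described a supermanifold through its points with values in a variable Grassmann algebra~$\La$. Morphisms then become natural transformations that are \emph{$\La_0$-smooth}, i.e., smooth with $\La_0$-linear derivative. Molotkov~\cite{Molotkov} made this the definition of infinite-dimensional supermanifolds, allowing also higher gradings. For $n=1$ his approach was worked out by Sachse \cite{SachseThesis,Sachse}, Alldridge \& Laubinger~\cite{AL} and Sch\"utt~\cite{Schutt}, and Balduzzi, Carmeli \& Fioresi~\cite{BCF} gave a variant based on super Weil algebras. For $\Zn$-manifolds the corresponding theorem is due to Bruce, Ibarguengoytia \& Poncin \cite[Theorems~3.29, 3.34 and~3.35]{BIP}: the \emph{Schwarz--Voronov embedding} $M\mapsto M(-)$ is fully faithful, and its essential image consists of the locally trivial functors.

This paper contains a simpler proof of that theorem, for every~$n$. We construct the embedding (see Proposition~\ref{prop:S}) and recover the structure sheaf of $M$ from $M(-)$ (see Theorem~\ref{thm:functions}). Full faithfulness (see Theorem~\ref{thm:ff}) and the equivalence of categories (see Theorem~\ref{thm:equiv}) are formal consequences. The only results quoted are Taylor's theorem and the elementary facts on Fr\'echet spaces listed in the appendix.

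\medskip
\textbf{Methodology:} The difficulty is to show that a $\La_0$-smooth natural transformation comes from a morphism. With super Weil algebras one can evaluate the transformation at a universal point~\cite{BCF}, but this uses generators of degree zero, which Grassmann algebras lack. The proof in~\cite{BIP} therefore classifies all set-theoretic natural transformations between domains, by means of the first fundamental theorem of invariant theory. It then shows that the resulting coefficients are smooth and obey a recursion, and globalizes using the reconstruction of morphisms from global sections. The proofs for $n=1$ in \cite{Sachse,AL,Schutt} proceed instead through an exact Taylor expansion of the transformation, which requires control of its derivatives of all orders.

We neither classify nor expand the transformation. Points whose degree zero coordinates are \emph{real} do admit universal points over a Grassmann algebra, so naturality alone determines the transformation on them. One differentiation along a line then takes care of all other points (see Lemma~\ref{lem:identity}). This combination replaces the whole local analysis.

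The separate ingredients have precedents. Evaluation at a universal point is Yoneda's argument, and Lemma~\ref{lem:points}, a special case of the chart theorem of~\cite{CGP}, is proved as in~\cite{BCF}. That a function of even Grassmann variables is determined by its values at real arguments is familiar in superanalysis from the Grassmann continuation formula, see \cite{Yagi,Inoue}. The idea of inverting the embedding by attaching a sheaf of functions to a functor is Molotkov's, see \cite[Theorem~3.7.1]{SachseThesis}.

\medskip
\textbf{Applications:} The proof is explicit. It gives the structure sheaf of the manifold representing a locally trivial functor without a choice of atlas, and it computes the morphism behind a natural transformation from just one of its components (see Remark~\ref{rem:formula}).

\medskip
\textbf{Arrangement:} Section~\ref{sec:basics} fixes the definitions and Section~\ref{sec:main} contains the proofs. Our conventions on calculus in Fr\'echet spaces are collected in Appendix~\ref{app}.

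\section{Basics of $\Zn$-graded geometry}\label{sec:basics}

\subsection{$\Zn$-Grassmann algebras and $\Zn$-manifolds}

Unless it is called a Fr\'echet algebra, an \emph{algebra} is a $\Zn$-graded associative unital real algebra whose homogeneous elements satisfy $ab=(-1)^{\langle\deg a,\deg b\rangle}ba$. Elements of degree zero are thus central. Morphisms of algebras preserve degrees and units.

\begin{Definition}
A \emph{$\Zn$-Grassmann algebra} is an algebra $\La=\R[[\theta]]$ of formal power series in finitely many generators $\theta^i$ of non-zero degree, subject only to the sign rule.
\end{Definition}

Each element of $\La$ is uniquely a series in the ordered monomials~$\theta^\alpha$, where $\alpha_i\le 1$ whenever $\theta^i$ anticommutes with itself. We write $\eps\colon\La\to\R$ for the constant term and set $\m=\ker\eps$. A series that contains only monomials of length $|\alpha|\ge k$ can be regrouped as a finite sum $\sum_{|\alpha|=k}\theta^\alpha a_\alpha$ with $a_\alpha\in\La$. Hence $\m^k$ consists of exactly these series, and
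\[
\m^0=\La,\qquad \bigcap_k\m^k=0 .
\]
Every morphism $\psi\colon\La\to\La'$ satisfies $\eps\circ\psi=\eps$, since $\eps\circ\psi$ kills the generators for reasons of degree. We give $\La$ the topology of coefficientwise convergence. It is then a nuclear Fr\'echet space with continuous multiplication, in which the homogeneous parts $\La_\gamma$ and the ideals $\m^k$ are closed.

A \emph{ringed space} $X=(|X|,\cO_X)$ is a topological space with a sheaf of algebras. A morphism $\phi\colon X\to Y$ consists of a continuous map $|\phi|$ and a morphism of sheaves of algebras $\phi^*\colon\cO_Y\to|\phi|_*\cO_X$.

\begin{Definition}
A \emph{$\Zn$-domain} is a ringed space $\Dom=(\cU,C^\infty_\cU[[\xi]])$, where $\cU\subset\R^p$ is open and the tuple $\underline q$ counts the formal coordinates $\xi^A$ of each non-zero degree. A \emph{$\Zn$-manifold} of dimension $p|\underline q$ is a ringed space $M$ with second-countable Hausdorff base that is covered by \emph{charts}, i.e., isomorphisms $M|_W\to\Dom$ with $W\subset|M|$ open. With the morphisms of ringed spaces, $\Zn$-manifolds form the category $\Man$.
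\end{Definition}

The coordinates of $\R^p$ are denoted by $x^a$, and sections over a domain are written $f=\sum_\alpha f_\alpha(x)\xi^\alpha$.

\subsection{Functors on $\Zn$-Grassmann algebras}

A \emph{$\La$-point} of a ringed space $X$ is a morphism from the $\Zn$-point $(\{\star\},\La)$ to~$X$. By the definition of a stalk, this is a pair $u=(c,u^*)$ consisting of a \emph{base point} $c\in|X|$ and an algebra morphism $u^*\colon\cO_{X,c}\to\La$. The set $X(\La)$ of $\La$-points is functorial in both arguments: morphisms $\psi\colon\La\to\La'$ and $\phi\colon X\to Y$ act by
\[
X(\psi)(c,u^*)=(c,\psi\circ u^*),\qquad \phi_\La(c,u^*)=(|\phi|(c),u^*\circ\phi^*_c).
\]
A section $f\in\cO_X(W)$ can be evaluated at any $\La$-point with base point in~$W$, and we write $\widehat f_\La(u):=u^*f$. For sections $f$ of $\cO_X$ and $f'$ of $\cO_Y$, the definitions give
\begin{equation}\label{eq:hat}
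\widehat f_{\La'}\circ X(\psi)=\psi\circ\widehat f_\La,\qquad \widehat{f'}_\La\circ\phi_\La=\widehat{\phi^*f'}_\La .
\end{equation}

The target of the embedding is the following category, denoted by $[\![\Zn\mathtt{Pts}^{\mathrm{op}},\mathtt{A(N)FMan}]\!]$ in~\cite{BIP}. The terminology is explained in Appendix~\ref{app}.

\begin{Definition}
An object of $\Fun$ is a functor $\cF$ that sends each $\Zn$-Grassmann algebra $\La$ to a Fr\'echet $\La_0$-manifold $\cF(\La)$, and each morphism $\La\to\La'$ to a map that is $\rho$-smooth for some morphism of Fr\'echet algebras $\rho\colon\La_0\to\La'_0$. A morphism of $\Fun$ is a natural transformation $\eta$ all of whose components $\eta_\La$ are $\La_0$-smooth.
\end{Definition}

One may also require the manifolds $\cF(\La)$ to be nuclear. Everything below holds for both versions of~$\Fun$.

We call $\cF(\eps)(u)\in\cF(\R)$ the \emph{base point} of $u\in\cF(\La)$. For an open set $W\subset\cF(\R)$, the elements with base point in $W$ form an open subset $\cF|_W(\La)$ of $\cF(\La)$. Since $\eps\circ\psi=\eps$, the maps $\cF(\psi)$ preserve base points, so $\cF|_W$ is an object of~$\Fun$. By naturality with respect to $\eps$, a morphism $\eta\colon\cF\to\cG$ acts on base points by~$\eta_\R$. It therefore restricts to a morphism $\cF|_{\eta_\R^{-1}(V)}\to\cG|_V$ for each open $V\subset\cG(\R)$.

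\section{$\La$-points and the structure sheaf}\label{sec:main}

\subsection{The manifold of $\La$-points}

We first check that $M(-)$ belongs to $\Fun$. The model space of $M(\La)$ will be the nuclear Fr\'echet $\La_0$-module
\[
E(\La):=\La_0^{\,p}\times\prod_A\La_{\deg\xi^A}.
\]
We write its elements as $(c+\nu,\lambda)$, with $c\in\R^p$, $\nu^a\in\La_0\cap\m$ and $\lambda^A\in\La_{\deg\xi^A}\subset\m$.

\begin{Lemma}\label{lem:points}
The map $u\mapsto(u^*x^a,u^*\xi^A)$ identifies $\Dom(\La)$ with the open subset of $E(\La)$ on which $c\in\cU$. The point $u=(c+\nu,\lambda)$ has base point $c$, and
\begin{equation}\label{eq:taylor}
u^*f=\sum_{\alpha,\beta}\frac1{\beta!}\,(\partial^\beta f_\alpha)(c)\,\nu^\beta\lambda^\alpha .
\end{equation}
\end{Lemma}

\begin{proof}
Let $u$ have base point $c$, and put $r=\eps(u^*x^a)$. The germ $x^a-r$ is killed by $\eps\circ u^*$, so it is not invertible, and $r=c^a$. Thus $u^*$ maps the ideal $I$ generated by the germs $x^a-c^a$ and $\xi^A$ into~$\m$. The part $\sum_{|\alpha|\ge k}f_\alpha\xi^\alpha$ of a germ $f$ lies in $I^k$, by the same regrouping as for~$\m^k$. Applying Taylor's theorem to the finitely many remaining $f_\alpha$, we obtain
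\[
f\equiv\sum_{|\alpha|+|\beta|<k}\frac1{\beta!}\,(\partial^\beta f_\alpha)(c)\,(x-c)^\beta\xi^\alpha \pmod{I^k}.
\]
So \eqref{eq:taylor} holds modulo every $\m^k$, hence exactly, and our map is injective. Conversely, for any $(c+\nu,\lambda)$ with $c\in\cU$, formula~\eqref{eq:taylor} is Taylor expansion at $c$ followed by the substitution of elements of~$\m$, of the correct degrees, into a formal power series. Both operations are algebra morphisms, so the formula defines a $\La$-point with the given coordinates.
\end{proof}

For $\La=\R$ the lemma shows that a $\Zn$-manifold $M$ has exactly one $\R$-point over each base point, so $M(\R)=|M|$. For $p=0$ it shows that the morphisms $\R[[\xi]]\to\La$ are exactly the substitutions $\xi\mapsto\lambda$. These are continuous, because each coefficient of the image depends linearly on finitely many coefficients of the argument.

\begin{Lemma}\label{lem:smooth}
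For every $f\in C^\infty(\cU)[[\xi]]$, the map $\widehat f_\La\colon\Dom(\La)\to\La$ is $\La_0$-smooth.
\end{Lemma}

\begin{proof}
Each coefficient of \eqref{eq:taylor} receives contributions from finitely many terms, and is a smooth function of $c$ and of finitely many coefficients of $\nu$ and~$\lambda$. Hence $\widehat f_\La$ is smooth and can be differentiated term by term.

If $f=\xi^A$, then $\widehat f_\La$ is a $\La_0$-linear projection. If $f\in C^\infty(\cU)$, then differentiation with respect to $c$ and to $\nu$ gives
\[
\rd_u\widehat f_\La(\dot c+\dot\nu,\dot\lambda)=\sum_a(\dot c^a+\dot\nu^a)\,u^*(\partial_af),
\]
which is again $\La_0$-linear. Sums and products of $\La_0$-smooth maps into $\La$ are $\La_0$-smooth, by the Leibniz rule and the centrality of~$\La_0$. This settles all $f$ that are polynomial in~$\xi$. For general $f$, discarding the terms with $|\alpha|\ge k$ changes $\widehat f_\La$ and its derivative only by elements of the closed ideal~$\m^k$. So the derivative is $\La_0$-linear modulo every $\m^k$, hence $\La_0$-linear.
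\end{proof}

\begin{Proposition}\label{prop:S}
The charts of a $\Zn$-manifold $M$ make $M(\La)$ a nuclear Fr\'echet $\La_0$-manifold, and $M\mapsto M(-)$, $\phi\mapsto(\phi_\La)_\La$ is a functor $\cS\colon\Man\to\Fun$.
\end{Proposition}

\begin{proof}
Let $\phi$ be a morphism of domains. By \eqref{eq:hat}, the components of $\phi_\La$ are the maps $\widehat{\phi^*y}_\La$, where $y$ runs through the coordinates of the target. So $\phi_\La$ is $\La_0$-smooth by Lemma~\ref{lem:smooth}.

A chart of $M$ over $W$ identifies the $\La$-points over any open subset of $W$ with an open subset of~$E(\La)$. The transition maps come from morphisms of domains, so we obtain a $\La_0$-smooth atlas on $M(\La)$. For $\La=\R$ it induces the given topology of~$|M|$. Every morphism $\phi$ of $\Zn$-manifolds is locally a morphism of domains, so $\phi_\La$ is $\La_0$-smooth. In a chart, $M(\psi)$ applies $\psi$ to each coordinate; this map is continuous, linear and $\psi|_{\La_0}$-smooth. Finally, $M(\La)$ is Hausdorff, since two of its points either lie over disjoint open subsets of $|M|$ or lie in a common chart.
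\end{proof}

The functor $\cS$ is the \emph{Schwarz--Voronov embedding}. By construction, $M(-)|_W=M|_W(-)$.

\subsection{The sheaf of functions of a functor}

\begin{Definition}
Let $\cF\in\Fun$ and let $W\subset\cF(\R)$ be open. A \emph{function on $\cF$ over $W$} is a family $g$ of $\La_0$-smooth maps $g_\La\colon\cF|_W(\La)\to\La$ such that $g_{\La'}\circ\cF(\psi)=\psi\circ g_\La$ for all morphisms $\psi\colon\La\to\La'$. The set of these functions is denoted by $\cO_\cF(W)$.
\end{Definition}

Pointwise operations make $\cO_\cF(W)$ an algebra, in which the degree $\gamma$ part of $g$ is obtained by composing with the projections $\La\to\La_\gamma$. Moreover $\cO_\cF$ is a sheaf: an open cover of $W$ induces an open cover of each $\cF|_W(\La)$, and both conditions on $g$ can be checked on this cover. By \eqref{eq:hat} and Lemma~\ref{lem:smooth}, the assignment $f\mapsto\widehat f$ is a morphism of sheaves of algebras $\cO_M\to\cO_{M(-)}$.

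The next two statements are the core of the proof.

\begin{Lemma}\label{lem:identity}
A $\La_0$-smooth map $\delta\colon\Dom(\La)\to\La$ that vanishes at all points $(c,\lambda)$, i.e., wherever $\nu=0$, vanishes identically.
\end{Lemma}

\begin{proof}
We show by induction that $\delta$ takes values in $\m^k$ for every $k$, the case $k=0$ being trivial. If $\delta$ takes values in the closed subspace $\m^k$, then so does its derivative. Let $e_a\in E(\La)$ have the entry $1$ in the $a$-th copy of $\La_0$ and zeros elsewhere. Since $(\nu,0)=\sum_a\nu^ae_a$, the $\La_0$-linearity of the derivative gives
\[
\frac{\rd}{\rd t}\,\delta(c+t\nu,\lambda)=\sum_a\nu^a\,\rd_{(c+t\nu,\lambda)}\delta(e_a)\in\m\cdot\m^k=\m^{k+1}
\]
for all real $t$. The coefficients of the monomials of length at most $k$ in $\delta(c+t\nu,\lambda)$ are therefore independent of~$t$. They vanish at $t=0$, so $\delta(c+\nu,\lambda)\in\m^{k+1}$.
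\end{proof}

\begin{Theorem}\label{thm:functions}
For every $\Zn$-manifold $M$, the morphism $\cO_M\to\cO_{M(-)}$, $f\mapsto\widehat f$, is an isomorphism.
\end{Theorem}

\begin{proof}
Chart domains form a basis of $|M|$, so it suffices to treat global sections of $M=\Dom$. Let $L=\R[[\xi]]$ be the $\Zn$-Grassmann algebra generated by the formal coordinates of this domain. For $c\in\cU$, consider the \emph{tautological point} $(c,\xi)\in\Dom(L)$. By \eqref{eq:taylor},
\begin{equation}\label{eq:taut}
\widehat f_L(c,\xi)=\sum_\alpha f_\alpha(c)\,\xi^\alpha ,
\end{equation}
so $\widehat f$ determines $f$.

Now let $g$ be a function on $\Dom(-)$ over $\cU$, and define $f_\alpha(c)$ to be the coefficient of $\xi^\alpha$ in $g_L(c,\xi)$. As $g_L$ is smooth, so are the~$f_\alpha$. Put $f=\sum_\alpha f_\alpha\xi^\alpha$ and $\delta=g-\widehat f$. Then $\delta_L(c,\xi)=0$ by~\eqref{eq:taut}. Any point $(c,\lambda)\in\Dom(\La)$ is the image of $(c,\xi)$ under the substitution $\psi\colon L\to\La$, $\xi\mapsto\lambda$, so naturality gives
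\[
\delta_\La(c,\lambda)=\psi\big(\delta_L(c,\xi)\big)=0 .
\]
By Lemma~\ref{lem:identity}, $\delta_\La=0$ for every $\La$. Thus $g=\widehat f$.
\end{proof}

\subsection{Full faithfulness of the embedding}

To $\cF\in\Fun$ we assign the ringed space $\cR\cF:=(\cF(\R),\cO_\cF)$, and to a morphism $\eta\colon\cF\to\cG$ the morphism $\cR\eta$ with base map $\eta_\R$ and pullback $g\mapsto g\circ\eta$. This is a functor from $\Fun$ to ringed spaces, and $\cR(\cF|_W)=(\cR\cF)|_W$. Using Theorem~\ref{thm:functions}, we identify $f$ with $\widehat f$, and hence $M$ with $\cR\cS M$.

An element $u\in\cF(\La)$ with base point $c$ defines the $\La$-point
\[
\mathrm{ev}_\cF(u):=\big(c,\ g\mapsto g_\La(u)\big)
\]
of $\cR\cF$; note that $g_\La(u)$ depends only on the germ of $g$ at~$c$. The maps $\mathrm{ev}_\cF$ are natural in $\La$ because the functions $g$ are. The equalities $(g\circ\eta)_\La(u)=g_\La(\eta_\La(u))$ and $\widehat f_\La(u)=u^*f$ say, respectively, that
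\begin{equation}\label{eq:ev}
(\cR\eta)_\La\circ\mathrm{ev}_\cF=\mathrm{ev}_\cG\circ\eta_\La\qquad\text{and}\qquad\mathrm{ev}_{M(-)}=\mathrm{id}.
\end{equation}

\begin{Theorem}\label{thm:ff}
The functor $\cS\colon\Man\to\Fun$ is fully faithful.
\end{Theorem}

\begin{proof}
For a morphism $\phi\colon M\to N$, we have $\phi_\R=|\phi|$, and the second identity in \eqref{eq:hat} gives $\cR\cS\phi=\phi$. For a morphism $\eta\colon M(-)\to N(-)$, the identities \eqref{eq:ev} give $(\cR\eta)_\La=\eta_\La$ for all~$\La$, i.e., $\cS\cR\eta=\eta$. So $\cS$ and $\cR$ are mutually inverse on morphisms.
\end{proof}

\begin{Remark}\label{rem:formula}
For domains, \eqref{eq:taut} turns the inverse into a formula. If $\phi=\cR\eta$ and $y$ is a coordinate of the target, then the series $\phi^*y$, with its coefficients evaluated at $c$, is the $y$-component of $\eta_L(c,\xi)$.
\end{Remark}

\subsection{Locally trivial functors and the equivalence of categories}

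\begin{Definition}\label{def:loctriv}
A functor $\cF\in\Fun$ is \emph{representable} if it is isomorphic in $\Fun$ to $M(-)$ for some $\Zn$-manifold~$M$. It is \emph{locally trivial} if $\cF(\R)$ is second-countable and Hausdorff and, for some fixed $p|\underline q$, is covered by open sets $W$ each admitting an isomorphism $\cF|_W\to\Dom(-)$ in $\Fun$, where $\cU$ may depend on~$W$.
\end{Definition}

\begin{Remark}
The topological condition on $\cF(\R)$ is tacit in \cite[Theorem~3.34]{BIP}. It is forced by the same condition in the definition of a $\Zn$-manifold. For instance, the constant functor whose value is an uncountable discrete set is locally isomorphic to $\R^{0|\underline 0}(-)$, but is not representable.
\end{Remark}

\begin{Theorem}\label{thm:equiv}
A functor in $\Fun$ is representable if and only if it is locally trivial. Consequently, $\cS$ is an equivalence between $\Man$ and the full subcategory of locally trivial functors in~$\Fun$.
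\end{Theorem}

\begin{proof}
An isomorphism $\cF\to M(-)$ identifies $\cF(\R)$ with $|M|$. Restricting it over the charts of $M$ shows that $\cF$ is locally trivial.

Conversely, let $\cF$ be locally trivial and set $M:=\cR\cF$. Each isomorphism $\kappa\colon\cF|_W\to\Dom(-)$ yields an isomorphism of ringed spaces
\[
h:=\cR\kappa\colon\ M|_W\longrightarrow\cR\cS\,\Dom=\Dom ,
\]
so $M$ is a $\Zn$-manifold. By \eqref{eq:ev}, we have $h_\La\circ\mathrm{ev}_\cF=\kappa_\La$ on $\cF|_W(\La)$. Hence $\mathrm{ev}_\cF$ restricts to the bijection
\[
h_\La^{-1}\circ\kappa_\La\colon\ \cF|_W(\La)\longrightarrow M|_W(\La),
\]
which is $\La_0$-smooth together with its inverse. Since $\mathrm{ev}_\cF$ preserves base points and the sets $W$ cover $\cF(\R)$, the map $\mathrm{ev}_\cF\colon\cF(\La)\to M(\La)$ is itself a bijection that is $\La_0$-smooth together with its inverse. Being natural in $\La$, it is an isomorphism $\cF\to M(-)$ in~$\Fun$.

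The locally trivial functors thus form the essential image of $\cS$, and the last assertion follows from Theorem~\ref{thm:ff}.
\end{proof}

\appendix
\section{Fr\'echet manifolds over algebras}\label{app}

For a map $g$ from an open subset of a Fr\'echet space to a Fr\'echet space, we set
\[
\rd_ug(v)=\lim_{t\to0}\frac{g(u+tv)-g(u)}{t}.
\]
The map is \emph{smooth} if it is continuous and all its iterated directional derivatives exist and are jointly continuous in the point and the directions. In that case $\rd_ug$ is linear. Continuous linear and bilinear maps are smooth, composites of smooth maps are smooth, and the chain and Leibniz rules hold \cite[Part~I]{Hamilton}.

A finite or countable product of copies of $\R$ is a nuclear Fr\'echet space \cite[Chapters~10 and~50]{Treves}. This applies to $\La$, $\La_\gamma$ and $E(\La)$. Limits in such a product are taken coordinatewise, so a map into it is smooth if and only if each of its coordinates is smooth.

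A \emph{Fr\'echet algebra} $A$ is a Fr\'echet space with a continuous associative bilinear product, and a \emph{Fr\'echet $A$-module} is a Fr\'echet space with a continuous $A$-module structure. Let $\rho\colon A\to B$ be a morphism, i.e., a continuous homomorphism, of Fr\'echet algebras. A smooth map $g$ from an open subset of a Fr\'echet $A$-module to a Fr\'echet $B$-module is \emph{$\rho$-smooth} if
\[
\rd_ug(a\cdot v)=\rho(a)\cdot\rd_ug(v)
\]
for all $u$, $v$ and all $a\in A$. For $\rho=\mathrm{id}_A$ we say that $g$ is \emph{$A$-smooth}. A \emph{Fr\'echet $A$-manifold} is a manifold with an atlas, modelled on a Fr\'echet $A$-module, whose transition maps are $A$-smooth. It is \emph{nuclear} if $A$ and the model space are nuclear. For maps between such manifolds, $\rho$-smoothness is tested in charts.

\begin{thebibliography}{99}

\bibitem{AL}
Alldridge A., Laubinger M., Infinite-dimensional supermanifolds over arbitrary base fields, \emph{Forum Math.} \textbf{24} (2012), 565--608, arXiv:0910.5430.

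\bibitem{BCF}
Balduzzi L., Carmeli C., Fioresi R., The local functors of points of supermanifolds, \emph{Expo. Math.} \textbf{28} (2010), 201--217, arXiv:0908.1872.

\bibitem{BIP}
Bruce A.J., Ibarguengoytia E., Poncin N., The Schwarz--Voronov embedding of $\Zn$-manifolds, \emph{SIGMA} \textbf{16} (2020), 002, 47~pages, arXiv:1906.09834.

\bibitem{CGP}
Covolo T., Grabowski J., Poncin N., The category of $\Zn$-supermanifolds, \emph{J.~Math. Phys.} \textbf{57} (2016), 073503, arXiv:1602.03312.

\bibitem{Hamilton}
Hamilton R.S., The inverse function theorem of Nash and Moser, \emph{Bull. Amer. Math. Soc. (N.S.)} \textbf{7} (1982), 65--222.

\bibitem{Inoue}
Inoue A., Definition and characterization of supersmooth functions on superspace based on Fr\'echet--Grassmann algebra, arXiv:0910.3831.

\bibitem{Molotkov}
Molotkov V., Infinite-dimensional $\mathbb{Z}_2^k$-supermanifolds, ICTP preprint IC/84/183, 1984.

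\bibitem{Sachse}
Sachse C., A categorical formulation of superalgebra and supergeometry, arXiv:0802.4067.

\bibitem{SachseThesis}
Sachse C., Global analytic approach to super Teichm\"uller spaces, Ph.D.~Thesis, Universit\"at Leipzig, 2007, arXiv:0902.3289.

\bibitem{Schutt}
Sch\"utt J., Infinite-dimensional supermanifolds via multilinear bundles, arXiv:1810.05549.

\bibitem{Schwarz}
Schwarz A.S., On the definition of superspace, \emph{Theoret. and Math. Phys.} \textbf{60} (1984), 657--660.

\bibitem{Treves}
Tr\`eves F., \emph{Topological vector spaces, distributions and kernels}, Academic Press, New York, 1967.

\bibitem{Voronov}
Voronov A.A., Mappings of supermanifolds, \emph{Theoret. and Math. Phys.} \textbf{60} (1984), 660--664.

\bibitem{Yagi}
Yagi K., Super differential calculus, \emph{Osaka J. Math.} \textbf{25} (1988), 243--257.

\end{thebibliography}

\end{document}
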